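\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}

\title{Large deviations for Hawkes processes with a large initial intensity:\\ arbitrary kernels, inhibition and vanishing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hawkes process is a point process whose intensity is a function of a weighted sum over its earlier points. X.~Gao and Zhu proved a sample-path large deviation principle for the linear process with an exponential kernel when the initial intensity is large. We prove this principle for every nonnegative locally integrable kernel, in any dimension and for every asymptotically linear rate function, with no regularity or stability assumption. We then allow inhibition, and general H\"older rate functions whose zeros are unrestricted. A polynomially small background rate is enough for the principle to hold, provided that the kernel and the initial input are in $L^p$ for some $p>1$. For general rate functions this condition on the kernel is optimal: under any weaker integral condition there is a kernel for which no large deviation principle holds at all.
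\end{abstract}

\section{Introduction}

Let $N=(N^1,\dots,N^d)$ be counting processes with no common jumps. They form a Hawkes process if $N^i$ has the predictable intensity
\begin{equation}\label{eq:hawkes}
\lambda^i\Bigl(n g^i(t)+\sum_{j=1}^d\int_{(0,t)}\phi^{ij}(t-s)\,dN^j_s\Bigr).
\end{equation}
Here $\lambda^i:\R\to[0,\infty)$ is the rate function, the matrix $\phi$ is the kernel, and $ng$ is the input left by the events up to time zero. Positive values of $\phi$ describe excitation and negative values describe inhibition. The linear model is due to Hawkes \cite{Hawkes} and the nonlinear one to Br\'emaud and Massouli\'e \cite{BM}.

We study the regime $n\to\infty$ of a large initial intensity. It was introduced by X.~Gao and Zhu \cite{GZ1,GZ2} for $d=1$, $\lambda(z)=\mu+z$, $\phi(t)=\alpha e^{-\beta t}$ and $g(t)=e^{-\beta t}$. The main theorems of \cite{GZ2} are sample-path large deviation principles for $N/n$ and for the rescaled intensity. Their proofs use the Markov property and the affine structure of that model.

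We obtain three results that use neither property. Theorem~\ref{thm:main} gives the principle for \eqref{eq:hawkes} with asymptotically linear rate functions. In the self-exciting case the kernel only has to be locally integrable, and the theorem also covers inhibition. Theorem~\ref{thm:general} treats intensities of the form $nF_n(g+\phi*dN/n)$, where the limit of $F_n$ is a general function that may vanish on any closed set. It asks for a background rate of polynomial size and for $\phi,g\in L^p$ with some $p>1$. It is natural to expect that $p=1$ is enough, since the rate function is then still well defined and the upper bound still holds. Theorem~\ref{thm:sharp} shows that this is false, and that the condition $p>1$ is sharp. We illustrate the results with power-law and inhibiting kernels, and with Markov jump processes whose rates vanish.

We now compare with earlier work. Large deviations as time goes to infinity were obtained in \cite{BT,KLM} for linear processes, in \cite{Zhu14,Zhu15} for nonlinear ones and in \cite{CCC} in the presence of inhibition. On a fixed time interval, the closest result is that of F.~Gao and Zhu \cite{FGZ1}, where the rate function \eqref{eq:I} below already appears. They take $d=1$ and $g=0$, a Lipschitz rate function bounded away from zero, and a differentiable kernel with bounded derivative. They also require the product of the Lipschitz constant and $\|\phi\|_{L^1[0,T]}$ to be less than one. Their later principle for the empirical measure of a mean-field system \cite{FGZ2} keeps these assumptions. Theorem~\ref{thm:general} contains the large deviation principle of \cite{FGZ1} and needs none of these restrictions. F.~Gao, Wang and Zhu \cite{GWZ} recently studied critical linear space-time Hawkes processes with a dense past, in a hydrodynamic scaling that leads to a quadratic rate function. For Markov jump processes, vanishing rates have been treated in \cite{SW,KP,AAPR} under conditions on the behaviour of the rates near their zeros.

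Our upper bound is the usual exponential martingale argument, and the lower bounds start from the usual change of measure. The difficulty is that a path of finite cost may leave the zero set of the rate by itself. The tilted limit equation then has several solutions, and the tilted process need not follow the desired one. In the self-exciting case we split off the spontaneous part of the path and smooth it by translation in time. Smoothing by translation, together with convexity, is used for a related purpose in \cite{GWZ}. In the general case we let the background rate produce the points that the intensity fails to produce. Each such point costs $O(\log n)$, and we show that only $o(n/\log n)$ of them are needed.

Section~\ref{sec:results} states the results and Section~\ref{sec:examples} gives the examples. The three theorems are proved in Section~\ref{sec:proofs}. The remaining proofs are in the appendix.

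\section{Main results}\label{sec:results}

\subsection{Notation and large deviations background}

The horizon $T>0$ is arbitrary and fixed, and $L^p$ means $L^p[0,T]$. For a vector or a matrix, $|\cdot|$ is the sum of the absolute values of the entries. Products, minima and inequalities of vectors are taken coordinatewise, and a dot denotes the inner product. Functions of time vanish on $(-\infty,0)$. We use the following spaces.
\begin{itemize}
\item $D[0,T]$ is the space of c\`adl\`ag paths in $\R^d$, with the uniform topology.
\item $\mathcal{AC}_0^+[0,T]$ is the set of absolutely continuous paths that start at $0$ and have non-decreasing coordinates.
\item $\M$ is the space of $d$-tuples of finite positive measures on $[0,T]$, with the weak topology. We write $|\nu|=\sum_i\nu^i$, and $\|\nu\|$ for its total mass.
\end{itemize}

Throughout, $\phi:[0,T]\to\R^{d\times d}$ and $g:[0,T]\to\R^d$ are Borel and integrable. For $\nu\in\M$ put $\phi*\nu(t)=\int_{[0,t)}\phi(t-s)\,\nu(ds)$. Given $n\ge1$ and a $d$-type point process $N$, put
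\[
X_t=g(t)+\frac1n\int_{(0,t)}\phi(t-s)\,dN_s .
\]
Let $N^n$ be the point process with intensity $nF_n(X_t)$. We always assume the following.
\begin{itemize}
\item[(A)] The maps $F_n:\R^d\to[0,\infty)^d$ are Borel, satisfy $|F_n(x)|\le L(1+|x|)$ for a constant $L$, and converge locally uniformly to a continuous map $F$.
\end{itemize}
The intensity determines the law of $N^n$ \cite{Jacod}, and Lemma~\ref{lem:exp} below rules out explosion.

For $a,b\ge0$ let $\ell(a;b)=a\log(a/b)-a+b$, with $\ell(0;b)=b$ and with $\ell(a;0)=\infty$ for $a>0$. For vectors we sum over the coordinates. The function $\ell$ is nonnegative, convex and positively homogeneous. Define
\begin{equation}\label{eq:I}
I(h)=\int_0^T\ell\Bigl(h'(t);\,F\bigl(g(t)+\phi*h'(t)\bigr)\Bigr)\,dt\qquad\text{for }h\in\mathcal{AC}_0^+[0,T],
\end{equation}
and $I(h)=\infty$ otherwise. We also write $\I(f)=I(h)$ when $f=h'$.

Random elements $\xi_n$ of a metric space satisfy the large deviation principle (LDP) with speed $n$ and rate function $J$ if $J$ is lower semicontinuous and
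\[
-\inf_{A^o}J\le\liminf_{n\to\infty}\frac1n\log\PP(\xi_n\in A)\le\limsup_{n\to\infty}\frac1n\log\PP(\xi_n\in A)\le-\inf_{\overline A}J
\]
whenever the sets $\{\xi_n\in A\}$ are events. The rate function is good if its level sets are compact. By the contraction principle, an LDP with a good rate function $J$ passes to the images under a continuous map $\Phi$, with the good rate function $y\mapsto\inf\{J(x):\Phi(x)=y\}$. See \cite{DZ} for these notions. The speed is always $n$.

\subsection{Large deviations for a large initial intensity}

Consider the Hawkes process \eqref{eq:hawkes}. Suppose that each $\lambda^i$ is Borel and locally bounded, and that
\begin{equation}\label{eq:asymlin}
\lambda^i(z)=z^++o(|z|)\qquad\text{as }|z|\to\infty .
\end{equation}
Any other positive slope at $+\infty$ can be absorbed into $\phi$ and $g$. Then (A) holds with $F_n^i(x)=\lambda^i(nx^i)/n$ and $F(x)=x^+$.

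\begin{theorem}\label{thm:main}
Assume \eqref{eq:asymlin} and one of the following conditions.
\begin{enumerate}[(i)]
\item $\phi\ge0$, $g\ge0$, and $\int_0^tg^i(s)\,ds>0$ for all $t>0$ and all $i$.
\item The entries of $\phi$ are bounded above, and those of $g$ are bounded below by a positive constant.
\item $\inf\lambda^i>0$ for all $i$, and $\phi,g\in L^p$ for some $p>1$.
\end{enumerate}
Then $N^n/n$ satisfies the LDP on $D[0,T]$ with the good rate function
\[
I(h)=\int_0^T\ell\bigl(h'(t);\,(g(t)+\phi*h'(t))^+\bigr)\,dt\quad\text{for }h\in\mathcal{AC}_0^+[0,T],\qquad I(h)=\infty\quad\text{otherwise}.
\]
\end{theorem}

We add three comments.
\begin{enumerate}[(a)]
\item In case (i) the kernel may be unbounded, have gaps in its support, or be supercritical. The condition on $g$ only says that the initial input is not zero near time zero.
\item Some condition of this kind is needed. If $g=0$, $\phi=1$ and $\lambda(z)=z^+$, then $N^n\equiv0$, although $I(h)<\infty$ for $h(t)=t$. So neither the conditions on $g$ in (i) and (ii) nor the condition on $\lambda$ in (iii) can be omitted.
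\item Case (ii) includes the standard model of inhibition, $\lambda(z)=(\mu+z)^+$. In case (iii) the signs of $\phi$ and $g$ are unrestricted. We do not know whether (iii) remains valid for $p=1$. The counterexample in Theorem~\ref{thm:sharp} uses a rate that saturates, and so does not decide this question.
\end{enumerate}

The process $Z^n_t=ng(t)+\int_{(0,t]}\phi(t-s)\,dN^n_s$ inherits the principle.

\begin{corollary}\label{cor:Z}
Under the assumptions of Theorem~\ref{thm:main}, or of Theorem~\ref{thm:general} below, $Z^n/n$ satisfies the LDP on $L^1$ with the good rate function $I_Z(x)=\inf\{I(h):g+\phi*h'=x\}$. If $g$ is c\`adl\`ag and $\phi$ is right-continuous and of bounded variation, this LDP holds on $D[0,T]$.
\end{corollary}

\subsubsection{Most likely paths}

Let $d=1$ and assume condition (i). Consider a branching process started from one individual born at time $0$, in which every individual has children at the Poisson rate $\phi(\text{age})$. Let $S_t$ be the number of births in $[0,t]$, the ancestor included, and let $G_\theta(t)=\E[e^{\theta S_t}]\in(0,\infty]$. Conditioning on the first generation gives
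\begin{equation}\label{eq:G}
\log G_\theta(t)=\theta+\int_0^t\phi(s)\bigl(G_\theta(t-s)-1\bigr)\,ds .
\end{equation}
Put $\Lambda(\theta)=\int_0^Tg(t)(G_\theta(T-t)-1)\,dt$, with the convention $0\cdot\infty=0$.

\begin{proposition}\label{prop:path}
$N^n_T/n$ satisfies the LDP on $\R$ with the good rate function
\[
H(x;T)=\inf_{h(T)=x}I(h)=\sup_{\theta\in\R}\{\theta x-\Lambda(\theta)\}.
\]
Suppose that $G_\theta(T)<\infty$, and let $f_\theta$ be the integrable solution of $f_\theta(t)=G_\theta(T-t)\,(g+\phi*f_\theta)(t)$. Then $h_\theta(t)=\int_0^tf_\theta(s)\,ds$ is the unique minimizer of $I$ among the paths with $h(T)=h_\theta(T)$.
\end{proposition}

\subsection{Large deviations for general rate functions}

We return to general maps $F_n$ that satisfy (A), and introduce one more condition.
\begin{itemize}
\item[(B)] There are $a>0$, $b\in(0,1]$ and H\"older continuous functions $\underline F^i:\R^d\to[0,1]$ such that, for all $i$ and $n$,
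\[
F_n^i\ge\max\{bn^{-a},\underline F^i\}\qquad\text{and}\qquad\underline F^i\ge b\min\{F^i,1\}.
\]
\end{itemize}

\begin{theorem}\label{thm:general}
Assume (A) and (B), and let $\phi,g\in L^p$ for some $p>1$. Then $N^n/n$ satisfies the LDP on $D[0,T]$ with the good rate function \eqref{eq:I}.
\end{theorem}

The theorem applies in particular in the following situations.
\begin{enumerate}[(a)]
\item The intensity of type $i$ is $\mu+nF^i(X_t)$, with $\mu>0$ fixed and $F$ H\"older continuous. Take $\underline F^i=\min\{F^i,1\}$. Nothing is assumed about the set where $F$ vanishes.
\item $F_n=F$ is continuous, grows at most linearly and is bounded away from zero. Take $\underline F^i$ constant. This case contains the large deviation principle of \cite{FGZ1}.
\end{enumerate}

The upper bound requires only (A); see Proposition~\ref{prop:upper}. The next theorem shows that the full principle needs more than an integrable kernel, even for $F$ bounded, monotone and Lipschitz.

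\begin{theorem}\label{thm:sharp}
Let $d=T=1$, $F(x)=\min\{x^+,1\}$ and $F_n=F+1/n$. Let $\Psi:[0,\infty)\to[0,\infty)$ be any function such that, for every $\epsilon>0$, there are arbitrarily large $y$ with $\Psi(y)\le y^{1+\epsilon}$. Then there are a bounded $g$ and an integrable $\phi\ge0$ with $\int_0^1\Psi(\phi(t))\,dt<\infty$ for which
\[
\liminf_{n\to\infty}\frac1n\log\PP\bigl(N^n_1\ge n/4\bigr)=-\infty,\qquad
\limsup_{n\to\infty}\frac1n\log\PP\bigl(N^n_1>n/2\bigr)\ge-7 .
\]
Consequently neither $N^n/n$ nor $N_1^n/n$ satisfies an LDP with speed $n$, whatever the rate function.
\end{theorem}

If $\Psi$ violates the hypothesis, then $\int\Psi(|\phi|)<\infty$ implies that $\phi\in L^p$ for some $p>1$. Theorems~\ref{thm:general} and \ref{thm:sharp} therefore decide, for every $\Psi$, whether this integral condition is sufficient. For instance, no condition of the form $\phi\in L(\log L)^q$ is sufficient.

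\section{Examples and applications}\label{sec:examples}

\subsection{Example 1: Exponential and power-law kernels}

Let $d=1$, $\phi(t)=\alpha e^{-\beta t}$ with $\alpha\neq0$, and $g(t)=e^{-\beta t}$. The function $x=g+\phi*h'$ solves $x'=-\beta x+\alpha h'$ with $x(0)=1$. Hence
\[
I_Z(x)=\int_0^T\ell\Bigl(\frac{x'(t)+\beta x(t)}{\alpha};\,x(t)^+\Bigr)\,dt
\]
for absolutely continuous $x$ with $x(0)=1$ and $(x'+\beta x)/\alpha\ge0$, and $I_Z(x)=\infty$ otherwise. For $\alpha>0$ and $\lambda(z)=\mu+z^+$ we recover the two sample-path principles of \cite{GZ2}. By case (ii) of Theorem~\ref{thm:main}, the same formula holds for $\alpha<0$ and $\lambda(z)=(\mu+z)^+$.

Case (i) covers the power laws $\phi(t)=\alpha(c+t)^{-q}$ used for aftershocks and the singular kernels $\alpha t^{-q}$ with $q<1$. It also covers kernels that behave like $1/(t\log^2t)$ near zero. The choice $g=\phi$ corresponds to $n$ events at time zero. Suppose that $N^n$ feeds an initially empty infinite-server queue with service time $c$, as in \cite{GZ2}. The maximal queue length divided by $n$ is a Lipschitz functional of $N^n/n$. So for all these kernels it satisfies the LDP with rate function $x\mapsto\inf\{I(h):\max_{t\le T}(h(t)-h(t-c))=x\}$.

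\subsection{Example 2: Markov jump processes with vanishing rates}

Let $v_1,\dots,v_d\in\R^k$, let $\beta_1,\dots,\beta_d:\R^k\to[0,\infty)$ be Lipschitz, and fix $\mu>0$. Let $Y^n$ start at $y_0$ and jump by $v_i/n$ at rate $\mu+n\beta_i(Y^n)$. The jump counts fit our model with $g=0$, with $\phi$ equal to the identity matrix, and with $F^i(x)=\beta_i(y_0+\sum_jx^jv_j)$. By Theorem~\ref{thm:general} and contraction, $Y^n$ satisfies the LDP in the uniform topology with rate function
\[
y\mapsto\inf\Bigl\{\int_0^T\sum_i\ell\bigl(f^i(t);\beta_i(y(t))\bigr)\,dt:\ f\ge0,\ y(t)=y_0+\sum_iv_i\int_0^tf^i(s)\,ds\Bigr\}.
\]
The results of \cite{SW,KP,AAPR} concern the case $\mu=0$ and need conditions near the zeros of the $\beta_i$. A background rate of order one, which does not appear in the rate function, makes all such conditions unnecessary.

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:general} and \ref{thm:sharp}}\label{sec:proofs}

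\subsection{Preliminary estimates}

We use two standard facts about a point process $N$ with predictable intensity $nv_t$; see \cite{Jacod} and \cite[Chapter~7]{DVJ}. First, for bounded deterministic $\psi$,
\begin{equation}\label{eq:mart}
\exp\Bigl(\int_0^t\psi\cdot dN-n\int_0^t(e^{\psi}-1)\cdot v\,ds\Bigr)
\end{equation}
is a supermartingale. Second, if $N$ does not explode and $v$ is a functional of its past, then the law of $N$ has the density
\begin{equation}\label{eq:density}
\prod_{(t,i)\in N}nv^i_t\ \exp\Bigl(-n\int_0^T|v_t|\,dt\Bigr)
\end{equation}
with respect to a fixed measure on finite configurations.

For every $K>0$ there is a $\kappa>0$ with $K\int_0^Te^{-\kappa t}|\phi(t)|\,dt\le\frac12$. For this $\kappa$, Fubini's theorem gives
\begin{equation}\label{eq:weight}
K\int_0^\tau e^{-\kappa t}\,\bigl(|\phi|*|\nu|\bigr)(t)\,dt\le\frac12\int_{[0,\tau]}e^{-\kappa s}\,|\nu|(ds),\qquad\nu\in\M,\ \tau\le T.
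\end{equation}
In particular, if $u\ge0$ is bounded, the equation $f=u\,(g+\phi*f)$ is a contraction in a weighted $L^1$ norm and has a unique integrable solution.

\begin{lemma}\label{lem:cont}
Let $\nu_k\to\nu$ in $\M$ and $n_k\to\infty$. Then $x_k=g+\phi*\nu_k$ converges in $L^1$ to $x=g+\phi*\nu$. Moreover, $F_{n_k}(x_k)$ and $F(x_k)$ converge in $L^1$ to $F(x)$.
\end{lemma}

\begin{proof}
If $\phi$ is continuous with compact support in $(0,T)$, then $\phi*\nu_k\to\phi*\nu$ pointwise and boundedly. Such kernels are dense in $L^1$, and $\|\phi*\nu\|_1\le\|\phi\|_1\|\nu\|$. This proves the first claim. By (A), the two sequences in the second claim converge in measure and are uniformly integrable.
\end{proof}

\begin{lemma}\label{lem:exp}
For every $L'>0$ there are $\kappa,C>0$ such that, with $\psi_0(t)=e^{-\kappa t}$,
\begin{equation}\label{eq:coercive}
L'\int_0^\tau(e^{\psi_0}-1)\bigl(1+|g+\phi*\nu|\bigr)\,dt\le C+\frac12\int_{[0,\tau]}\psi_0\,d|\nu|,\qquad\nu\in\M,\ \tau\le T.
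\end{equation}
If $N$ has intensity $nv_t$ with $|v_t|\le L'(1+|X_t|)$, then $N$ does not explode, and
\begin{equation}\label{eq:expmoment}
\E\exp\bigl(\tfrac12e^{-\kappa T}|N_T|\bigr)\le e^{Cn}.
\end{equation}
\end{lemma}

\begin{proof}
Since $e^{\psi_0}-1\le2\psi_0$, the bound \eqref{eq:coercive} follows from \eqref{eq:weight} with $K=2L'$. Take every coordinate of $\psi$ in \eqref{eq:mart} equal to $\psi_0$, and stop at the minimum $\tau_k$ of $T$ and the time of the $k$th point. By \eqref{eq:coercive}, $\E\exp(\frac12\int_0^{\tau_k}\psi_0\,d|N|)\le e^{Cn}$. Now let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:noise}
Let $N$ have intensity $nv_t$ with $\E\|v\|_1\le V$, and put $M_t=N_t/n-\int_0^tv_s\,ds$. There is a constant $C$, depending only on $V,T,d$ and $\|\phi\|_1$, such that
\[
\E\sup_{t\le T}|M_t|\le Cn^{-1/2},\qquad
\E\|\phi*dM\|_1\le Cn^{-1/4}+C\int_0^T|\phi|\,1_{\{|\phi|>\sqrt n\}}\,dt .
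\]
The last bound tends to zero. If $\phi\in L^p$ with $p>1$, it is $O(n^{-\beta})$ with $\beta=\min\{\frac14,\frac{p-1}2\}$.
\end{lemma}

\begin{proof}
The first bound is Doob's inequality. For the second, write an entry $\phi^{ij}$ as $\chi_0+\chi_1$, where $\chi_0=\phi^{ij}1_{\{|\phi|\le\sqrt n\}}$. The martingale isometry, applied for each fixed $t$, gives
\[
\E\|\chi_0*dM^j\|_2^2=\frac1n\int_0^T\!\!\int_0^t\chi_0(t-s)^2\,\E v^j_s\,ds\,dt\le Vn^{-1/2}\|\phi\|_1 .
\]
Also $\E\|\chi_1*dM^j\|_1\le2V\|\chi_1\|_1$. The Cauchy--Schwarz inequality now gives the second bound. Finally, $|\phi|1_{\{|\phi|>\sqrt n\}}\le n^{-(p-1)/2}|\phi|^p$.
\end{proof}

\begin{lemma}\label{lem:change}
Let $h\in\mathcal{AC}_0^+[0,T]$ and $f=h'$. Let $Q_n$ be the law of a non-explosive point process with intensity $nv^n$, a functional of its past. Suppose that
\[
\E_{Q_n}\|v^n-f\|_1\to0,\qquad\limsup_{n\to\infty}\E_{Q_n}\int_0^T\ell\bigl(v^n_t;F_n(X_t)\bigr)\,dt\le c<\infty .
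\]
Then, for every $\delta>0$,
\begin{equation}\label{eq:local}
\liminf_{n\to\infty}\frac1n\log\PP\bigl(\|N^n/n-h\|_\infty<\delta\bigr)\ge-c .
\end{equation}
\end{lemma}

\begin{proof}
Let $P_n$ be the law of $N^n$, and take $n$ large. The expected cost is finite, so under $Q_n$ there is almost surely no point of type $i$ at a time when $F_n^i(X_t)=0$. By \eqref{eq:density}, $Q_n\ll P_n$ and
\[
\log\frac{dQ_n}{dP_n}=\sum_i\int_0^T\log\frac{v^{n,i}_t}{F_n^i(X_t)}\,dN^i_t-n\int_0^T\bigl(|v^n_t|-|F_n(X_t)|\bigr)\,dt .
\]
The inequality $a|\log(a/b)|\le\ell(a;b)+a+b$ and the growth bound in (A) allow us to replace $dN$ by its compensator in the expectation. So the relative entropy of $Q_n$ with respect to $P_n$ is $\mathcal H_n=n\,\E_{Q_n}\int\ell(v^n;F_n(X))\,dt$. Let $B=\{\|N/n-h\|_\infty<\delta\}$. By Lemma~\ref{lem:noise}, $Q_n(B)\to1$. The entropy inequality $Q_n(B)\log(1/P_n(B))\le\mathcal H_n+\log2$ gives \eqref{eq:local}.
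\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Under (A) alone, $I$ is a good rate function on $D[0,T]$, and $N^n/n$ satisfies the large deviation upper bound with rate function $I$.
\end{proposition}

\begin{proof}
Regard $I$ as a function on $\M$, equal to $\infty$ at measures that are not absolutely continuous. For continuous $\psi:[0,T]\to\R^d$ let
\[
\Gamma_\psi(\nu)=\int\psi\cdot d\nu-\int_0^T(e^\psi-1)\cdot F(g+\phi*\nu)\,dt,
\]
and define $\Gamma^n_\psi$ in the same way with $F_n$ in place of $F$. We have $I=\sup_\psi\Gamma_\psi$. Indeed, by Lusin's theorem the supremum may be taken over bounded Borel $\psi$, and then the identity follows from $\ell(a;b)=\sup_\theta\{\theta a-(e^\theta-1)b\}$. A singular part of $\nu$ makes the supremum infinite.

By Lemma~\ref{lem:cont}, each $\Gamma_\psi$ is continuous, so $I$ is lower semicontinuous on $\M$. By \eqref{eq:coercive}, $I(\nu)\ge\frac12e^{-\kappa T}\|\nu\|-C$. So the level sets of $I$ are compact in $\M$. Weak convergence to an absolutely continuous measure implies uniform convergence of the distribution functions. Hence the level sets are also compact in $D[0,T]$.

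Let $\nu_n=dN^n/n$, let $\mathcal K\subset\M$ be closed, and let $c<\inf_{\mathcal K}I$. By \eqref{eq:expmoment} there is an $R$ with $\PP(\|\nu_n\|>R)\le e^{-cn}$. For $\nu\in\mathcal K$ choose $\psi$ with $\Gamma_\psi(\nu)>c$. By Lemma~\ref{lem:cont}, $\nu$ has an open neighbourhood $U$ on which $\Gamma_\psi^n>c$ for all large $n$. By \eqref{eq:mart}, $\E e^{n\Gamma_\psi^n(\nu_n)}\le1$, so that $\PP(\nu_n\in U)\le e^{-cn}$. Finitely many such sets $U$ cover the compact set $\mathcal K\cap\{\|\nu\|\le R\}$. Hence $\limsup\frac1n\log\PP(\nu_n\in\mathcal K)\le-\inf_{\mathcal K}I$.

Given $A\subset D[0,T]$, apply this to the closure $\mathcal K$ of the set of measures $dh$, where $h\in A$ is non-decreasing and $h(0)=0$. If $\nu\in\mathcal K$ and $I(\nu)<\infty$, then the distribution function of $\nu$ is a uniform limit of elements of $A$. Thus $\inf_{\mathcal K}I\ge\inf_{\overline A}I$.
\end{proof}

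To prove Theorems~\ref{thm:main} and \ref{thm:general}, it remains to establish \eqref{eq:local} with $c=I(h)$ whenever $I(h)<\infty$.

\subsection{Proof of Theorem~\ref{thm:main}}

In case (iii) there is a $b\in(0,1]$ with $\lambda^i(z)\ge b(1+z^+)$ for all $z$ and $i$. So (B) holds with $a=1$ and $\underline F^i(x)=b\min\{(x^i)^+,1\}$. This case therefore follows from Theorem~\ref{thm:general}, which is proved independently in Section~\ref{sec:general}. We treat cases (i) and (ii) in four steps. Call an integrable $f\ge0$ \emph{tame} if $f\le K(g+\phi*f)^+$ almost everywhere, for some constant $K$.

\medskip\noindent\textbf{Step 1.} We prove \eqref{eq:local} with $c=\I(f)$ when $f$ is tame.

Let $x=g+\phi*f$, and write $f=ux^+$ with $0\le u\le K$. Let $Q_n$ be the law of the process with intensity $nv^n$, where $v^n_t=u(t)F_n(X_t)$. All expectations in this step are under $Q_n$. By \eqref{eq:expmoment} and Jensen's inequality, $\E|N_T|/n$ is bounded in $n$. Hence so are $\E\|v^n\|_1$ and $\E\|X\|_1$. By \eqref{eq:asymlin}, $|F_n(y)-y^+|\le\epsilon_n(1+|y|)$ for all $y$, where $\epsilon_n\to0$. Moreover,
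\begin{equation}\label{eq:Xx}
X-x=\phi*(v^n-f)+\phi*dM .
\end{equation}
Therefore the integrable function $\Delta_n(t)=\E|v^n_t-f(t)|$ satisfies
\[
\Delta_n\le K|\phi|*\Delta_n+K\,\E|\phi*dM|+K\epsilon_n(1+\E|X|).
\]
The last two terms tend to zero in $L^1$, by Lemma~\ref{lem:noise}. Multiply by $e^{-\kappa t}$, integrate, and use \eqref{eq:weight}. This gives $\|\Delta_n\|_1\to0$. By \eqref{eq:Xx} we then have $\E\|F_n(X)-x^+\|_1\to0$. Now $\ell(v^n;F_n(X))=\sum_i\ell(u^i;1)F^i_n(X)$, and $\ell(u^i;1)$ is bounded. So the expected cost converges to $\I(f)$, and Lemma~\ref{lem:change} applies.

\smallskip
In view of Step 1, it suffices to prove the following claim.
\begin{equation}\label{eq:claim}
\text{If }\I(f)<\infty,\text{ there are tame }\tilde f_k\to f\text{ in }L^1\text{ with }\limsup_k\I(\tilde f_k)\le\I(f).
\end{equation}
Fix such an $f$ and put $x=g+\phi*f$. Note that $x^i>0$ almost everywhere on $\{f^i>0\}$.

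\medskip\noindent\textbf{Step 2.} We prove \eqref{eq:claim} in case (ii).

Let $\phi^{ij}\le B$ and $g^i\ge c_0$, with $B,c_0>0$. Given $\epsilon\in(0,1)$, choose $K\ge1/\epsilon$ such that $B\|(f-K)^+\|_1\le\epsilon c_0/2$. Put $\tilde f=(1-\epsilon)(f\wedge K)$. Then
\[
\tilde x:=g+\phi*\tilde f=\epsilon g+(1-\epsilon)x-(1-\epsilon)\,\phi*(f-K)^+\ge\epsilon c_0/2+(1-\epsilon)x .
\]
On $\{f^i>0\}$ we thus have $\tilde f^i/\tilde x^i\le\min\{2K/(\epsilon c_0),\,f^i/x^i\}$. So $\tilde f$ is tame, and
\[
\I(\tilde f)\le\sum_i\int_0^T\Bigl(\tilde f^i\log\frac{f^i}{x^i}-\tilde f^i+(\tilde x^i)^+\Bigr)\,dt ,
\]
where the first term is read as zero when $f^i=0$. The function $f^i|\log(f^i/x^i)|$ is integrable. By dominated convergence, $\tilde f\to f$ in $L^1$ and the right-hand side tends to $\I(f)$ as $\epsilon\to0$.

\medskip\noindent\textbf{Step 3.} In case (i) we first record a positivity property.

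For an integrable scalar function $a\ge0$ let $s(a)=\inf\{t\le T:\int_0^ta>0\}$, with $\inf\emptyset=\infty$. Say that $b\ge0$ is \emph{solid beyond $\sigma$} if it is essentially bounded away from zero on $[t,T]$ for every $t\in(\sigma,T)$. We need two facts.

(P1) \emph{If $b$ is solid beyond $\sigma$, then $a*b$ is solid beyond $\sigma+s(a)$.} Indeed, for $\eta>0$ and $t\ge\sigma+s(a)+2\eta$, we have $a*b(t)\ge\bigl(\int_0^{s(a)+\eta}a\bigr)\operatorname{ess\,inf}_{[\sigma+\eta,T]}b$.

(P2) \emph{If $s(\chi)=0$, then $\sum_{k\ge2}\chi^{*k}$ is solid beyond $0$.} We may assume that $\chi\le1$, so that $\chi^{*k}$ is continuous for $k\ge2$. Let $O$ be the set of $t\in(0,T]$ at which one of these functions is positive. The set $O$ is relatively open, and it contains every sum of two of its elements that does not exceed $T$. It also contains points arbitrarily close to $0$, because $\int_0^{2t}\chi*\chi\ge(\int_0^t\chi)^2$. Given $t\in(0,T]$, choose an interval $(t',t'')\subset O$ with $t''<t$, and a point $e\in O$ with $e<t''-t'$. Then $t-je\in(t',t'')$ for some integer $j\ge1$, so $t\in O$. Thus the sum is lower semicontinuous and positive on $(0,T]$, which proves (P2).

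Let $m\ge0$ be the solution of $m=g+\phi*m$. Let $r\ge0$ be integrable, and suppose that $r^i=0$ almost everywhere on $\{(\phi*r)^i=0\}$ for each $i$. Put $\sigma_i=s(r^i)$. We claim that
\begin{equation}\label{eq:solid}
m^i\text{ is solid beyond }\sigma_i\text{ for every }i.
\end{equation}
There is nothing to prove if $\sigma_i=\infty$. If $\sigma_i<\infty$, the assumption on $r$ provides an index $\pi(i)$ with
\begin{equation}\label{eq:pi}
\sigma_i\ge s(\phi^{i\pi(i)})+\sigma_{\pi(i)} .
\end{equation}
The orbit $i,\pi(i),\pi(\pi(i)),\dots$ ends in a cycle. Summing \eqref{eq:pi} around the cycle shows that $s(\phi^{j\pi(j)})=0$ for every $j$ on it. So the convolution $\chi$ of these kernels has $s(\chi)=0$. For $j$ on the cycle, the equation for $m$ gives $m^j\ge g^j+\chi*m^j$, and hence $m^j\ge g^j*\sum_{k\ge2}\chi^{*k}$. Since $s(g^j)=0$, facts (P1) and (P2) show that $m^j$ is solid beyond $0$. Finally, $m^i\ge\phi^{i\pi(i)}*m^{\pi(i)}$. So (P1) and \eqref{eq:pi} carry \eqref{eq:solid} from $\pi(i)$ to $i$, and we can go back along the orbit.

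\medskip\noindent\textbf{Step 4.} We prove \eqref{eq:claim} in case (i).

Write $f=ux$, where $u^i=0$ on $\{x^i=0\}$, and put $w^i=\ell(u^i;1)$. For $K\ge1$ let $f_K$ solve $f_K=(u\wedge K)(g+\phi*f_K)$. Picard iteration from $0$ shows that $0\le f_K\le f$ and that $f_K$ increases with $K$. By monotone convergence, the limit $f_\infty$ solves $f_\infty=u\,(g+\phi*f_\infty)$. The remainder $r=f-f_\infty\ge0$ therefore solves
\[
r=u\,(\phi*r).
\]
This is the spontaneous part of the path. Put $\I_0(r)=\int_0^T\ell(r;\phi*r)\,dt=\int_0^Tw\cdot(\phi*r)\,dt$. Since $\ell(u^i\wedge K;1)\le w^i$,
\begin{equation}\label{eq:split}
\I(f_K)+\I_0(r)\le\int_0^Tw\cdot(g+\phi*f_\infty)\,dt+\int_0^Tw\cdot(\phi*r)\,dt=\I(f).
\end{equation}

The functional $\I_0$ does not involve $g$, so we can smooth $r$ by translation. Let $\rho_\delta=\delta^{-1}1_{[\delta,2\delta]}$ and $r_\delta=\rho_\delta*r$. By Jensen's inequality, $\ell(r_\delta;\phi*r_\delta)\le\rho_\delta*\ell(r;\phi*r)$, and so $\I_0(r_\delta)\le\I_0(r)$. The function $r_\delta^i$ is bounded and vanishes up to time $\sigma_i+\delta$. By \eqref{eq:solid}, there is a constant $C_\delta$ with $r_\delta\le C_\delta m$.

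For $\epsilon\in(0,1)$ define $\tilde f=(1-\epsilon)(f_K+r_\delta)+\epsilon m$. Then
\[
\tilde x:=g+\phi*\tilde f=(1-\epsilon)(g+\phi*f_K)+(1-\epsilon)\,\phi*r_\delta+\epsilon m .
\]
Hence $\tilde f\le(K+C_\delta/\epsilon+1)\tilde x$, and $\tilde f$ is tame. The function $\ell$ is subadditive and homogeneous, and $\ell(m;m)=0$. Together with \eqref{eq:split}, this gives
\[
\I(\tilde f)\le(1-\epsilon)\bigl(\I(f_K)+\I_0(r_\delta)\bigr)\le\I(f).
\]
As $K\to\infty$ and $\delta,\epsilon\to0$, we have $\tilde f\to f_\infty+r=f$ in $L^1$. This proves \eqref{eq:claim} and the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Let $I(h)<\infty$, $f=h'$ and $x=g+\phi*f$. We apply Lemma~\ref{lem:change} with $v^n=f$, so that $Q_n$ is the law of a Poisson process with intensity $nf$. Realize all these Poisson processes on one probability space, and write $X^n$ for $X$. By Lemma~\ref{lem:noise},
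\begin{equation}\label{eq:poly}
\E\|X^n-x\|_1\le Cn^{-\beta}
\end{equation}
with $\beta>0$. Fix a coordinate $i$. From now on $f$ and $\underline F$ stand for $f^i$ and $\underline F^i$, and we put $y=F^i(x)$ and $Y_n=F_n^i(X^n)$. As in Lemma~\ref{lem:cont}, $Y_n\to y$ in $L^1(dt\otimes d\PP)$. We have
\[
\ell(f;Y_n)\le\ell(f;y)+|Y_n-y|+f\log^+(y/Y_n).
\]
So it is enough to show that
\begin{equation}\label{eq:goal}
\E\int_0^Tf\log^+(y/Y_n)\,dt\to0 .
\end{equation}

\medskip\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq:logs}
\int_0^Tf\,\bigl(\log^+f+|\log y|\bigr)\,dt<\infty .
\end{equation}
Since $\phi,g\in L^p$, we have $x\in L^p$, and hence $y\in L^p$. The inequality $\theta f\le\ell(f;y)+(e^\theta-1)y$, with $\theta=(p-1)\log^+y$, gives $(p-1)f\log^+y\le\ell(f;y)+y^p$. Next, $f\log^+(f/y)\le\ell(f;y)+f$ is integrable. Now \eqref{eq:logs} follows from
\[
\log^+f\le\log^+(f/y)+\log^+y,\qquad f\log^+(1/y)\le f\log^+(f/y)+1/e .
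\]

\medskip\noindent\textbf{Step 2.} Let $E_n=\{(t,\omega):Y_n<\frac b2(y\wedge1)\}$. This is the set on which the intensity falls short. We show that
\begin{equation}\label{eq:budget}
(\log n)\,\E\int_0^Tf\,1_{E_n}\,dt\to0 .
\end{equation}
Let $\vartheta$ be a H\"older exponent of $\underline F$, and choose $\gamma>0$ with $\gamma+\gamma/\vartheta<\beta$. Let $B_n=\{t:f>n^\gamma\text{ or }y<n^{-\gamma}\}$. By \eqref{eq:logs} and dominated convergence,
\[
\gamma(\log n)\int_{B_n}f\,dt\le\int_{B_n}f\,\bigl(\log^+f+|\log y|\bigr)\,dt\to0 .
\]
On $E_n$, condition (B) gives $\underline F(X^n)<\frac b2(y\wedge1)$ and $\underline F(x)\ge b(y\wedge1)$. If in addition $t\notin B_n$, it follows that $|X^n_t-x(t)|\ge c'n^{-\gamma/\vartheta}$, for a constant $c'>0$. By Markov's inequality and \eqref{eq:poly},
\[
\E\int_{B_n^c}f\,1_{E_n}\,dt\le C'n^{\gamma+\gamma/\vartheta-\beta}.
\]
This proves \eqref{eq:budget}.

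\medskip\noindent\textbf{Step 3.} Outside $E_n$, the integrand in \eqref{eq:goal} is at most $f(\log(2/b)+\log^+y)$, which is integrable. The integrand also tends to zero in measure, because $y>0$ almost everywhere on $\{f>0\}$. So this part of the integral tends to zero. On $E_n$ we use the background rate $Y_n\ge bn^{-a}$, which gives
\[
f\log^+(y/Y_n)\le f\log^+y+f\,\bigl(\log(1/b)+a\log n\bigr).
\]
By \eqref{eq:logs} and \eqref{eq:budget}, the integral of the right-hand side over $E_n$ tends to zero. This proves \eqref{eq:goal} and the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

The kernel will be a sum of tall and thin spikes, and $g$ will be a small negative threshold. Along one sequence of values of $n$, the spikes near the origin are too thin to be hit, and the background rate cannot overcome the threshold. Along another sequence, the process is close to one to which Theorem~\ref{thm:general} applies. In this proof $|A|$ is the Lebesgue measure of a set $A$.

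\medskip\noindent\textbf{Step 1: the construction.}
Put $t_0=H_0=\eta_0=1$ and $w_0=m_0=\frac12$. We choose heights $H_1,H_2,\dots$ inductively. For $k\ge1$ we set $\gamma_k=4^{-k}$ and
\[
w_k=H_k^{-1-\gamma_k},\qquad m_k=H_kw_k=H_k^{-\gamma_k},\qquad t_k=\frac{2^k}{\log H_k},\qquad\eta_k=\frac{H_{k-1}t_k}4 .
\]
Note that $t_k\log(1/m_k)=2^{-k}$. The model is
\begin{equation}\label{eq:model}
\phi=\sum_{j\ge0}H_j\,1_{(t_{j+1},\,t_{j+1}+w_j]},\qquad g=-\sum_{j\ge0}\eta_{j+1}\,1_{(t_{j+1},\,t_j]} .
\end{equation}
The \emph{$k$th provisional model} $(\phi_k,g_k)$ is obtained by keeping only the terms $j<k$ and replacing $t_k$ and $\eta_k$ by $0$. It depends only on $H_0,\dots,H_{k-1}$, and its kernel is bounded. In Step 2 we find an integer $n_k'\ge k$ such that, in this model,
\begin{equation}\label{eq:prov}
\PP\bigl(N^n_1>n/2\bigr)\ge2e^{-7n}\qquad\text{for }n=n_k'.
\end{equation}
We then choose $H_k\ge H_{k-1}$ with $\Psi(H_k)\le H_k^{1+\gamma_k/2}$, and so large that
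\begin{gather}
H_k^{-\gamma_k/2}\le2^{-k},\qquad t_k\le w_{k-1}/8,\qquad w_k\le t_k/2,\qquad\eta_k\le\eta_{k-1},\label{eq:R1}\\
2t_k(n_k'+1)^2+2n_k'\eta_k\le e^{-7n_k'}.\label{eq:R2}
\end{gather}
This is possible because $t_k$, $\eta_k$ and $w_k/t_k$ tend to zero as $H_k\to\infty$.

By \eqref{eq:R1}, $t_{j+1}\le t_j/16$ and $w_{j+1}\le w_j/16$, and the $j$th spike lies in $(t_{j+1},t_j]$. The function $g$ is bounded. Also $\int\phi=\sum_jm_j<\infty$ and $\int\Psi(\phi)\le\Psi(0)+\Psi(1)+\sum_{k\ge1}2^{-k}$.

\medskip\noindent\textbf{Step 2: the provisional models.}
Work in the $k$th provisional model, so that $t_k=0$. Let $S=\bigcup_{j<k}(3t_{j+1},t_j]$, $f=1_S$ and $x=g_k+\phi_k*f$. Fix $j<k$ and $t\in(3s,t_j]$, where $s=t_{j+1}$. Keeping only the $j$th spike gives
\[
x(t)\ge H_j\bigl(|S\cap W|-s/4\bigr),\qquad W=[t-s-w_j,\,t-s)\cap[0,\infty).
\]
We have $|(0,t_j]\setminus S|\le\frac52s$ and $|S\cap(0,s]|\ge s/2$. If $|W|\ge4s$, then $|S\cap W|-s/4\ge|W|-\frac{11}4s\ge|W|/16$. If $|W|<4s$, then $W=[0,t-s)\supset[0,s]$, because $w_j\ge8s$. In that case $|S\cap W|-s/4\ge s/4\ge|W|/16$. Since $|W|\ge\min\{w_j,2t/3\}$ and $H_j\ge1$, in both cases
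\[
F(x(t))\ge\tfrac1{24}\min\{m_j,t\}.
\]
Using $F\le1$, we obtain
\[
\I(f)\le1+\int_S\log\frac1{F(x)}\,dt\le1+\log24+\int_0^1\log\frac1t\,dt+\sum_{j<k}t_j\log\frac1{m_j}\le3+\log48<7 .
\]
Moreover $\int_0^1f\ge13/16$. The lower bound of Theorem~\ref{thm:general}, applied to the open set $\{h(1)>\frac12\}$, gives \eqref{eq:prov} for all large $n$.

\medskip\noindent\textbf{Step 3: the subsequence $n=n_k'$.}
The kernels $\phi$ and $\phi_k$ agree outside the set $E=(0,t_k]\cup(w_{k-1},w_{k-1}+t_k]$. Also $|g-g_k|\le\eta_k$. Construct both processes from one unit-rate Poisson process on $(0,1]\times[0,n+1]$, by accepting an atom $(t,z)$ when $z$ is at most the intensity at time $t$.

The two processes coincide unless one of two events occurs. The first is that the times of two atoms differ by an element of $E$. It has probability at most $2t_k(n+1)^2$. The second is that some atom $(t,z)$ has $z$ within $n\eta_k$ of the intensity of the provisional process at time $t$. This intensity is predictable, so the second event has probability at most $2n\eta_k$. By \eqref{eq:prov} and \eqref{eq:R2}, the model \eqref{eq:model} satisfies $\PP(N^n_1>n/2)\ge e^{-7n}$.

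\medskip\noindent\textbf{Step 4: the subsequence $n=\lfloor\sqrt{H_k}\rfloor$.}
Let $q=\lceil nt_k/4\rceil$, and let $\tau$ be the minimum of $1$ and the time of the $q$th point. At any time $t\le\tau$ there are fewer than $nt_k/4$ earlier points.

The spikes with $j<k$ have height at most $H_{k-1}$ and lie at lags greater than $t_k$. For $t\le\tau$, their contribution to $X_t$ is therefore zero if $t\le t_k$, and at most $H_{k-1}t_k/4=\eta_k\le-g(t)$ if $t>t_k$. So the intensity at a time $t\le\tau$ equals $1$, unless the lag from some earlier point to $t$ lies in a spike with $j\ge k$. These spikes have total width at most $2w_k$, and the intensity never exceeds $n+1$. Hence the integral of the intensity over $[0,\tau]$ is at most $1+2n^2w_k\le3$.

Now apply \eqref{eq:mart} at time $\tau$ with $\psi=\log n$. This gives $\PP(N_1^n\ge q)\le e^{3n-q\log n}$. By \eqref{eq:R1} we have $H_k\ge2^8$, so $\log n\ge\frac13\log H_k$. Therefore
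\[
\frac1n\log\PP\bigl(N_1^n\ge n/4\bigr)\le3-\frac{t_k}4\log n\le3-\frac{2^k}{12}\to-\infty .
\]

Finally, suppose that an LDP held with some rate function $J$. By Step 4 and the lower bound, $J=\infty$ on the open set $\{h(1)>\frac14\}$. The upper bound for the closed set $\{h(1)\ge\frac12\}$ would then contradict Step 3. The same argument applies to $N^n_1/n$. \qed

\appendix
\section{Additional proofs}

\begin{proof}[Proof of Corollary~\ref{cor:Z}]
The paths of $N^n/n$ lie in the closed set of non-decreasing paths that start at $0$. On this set, uniform convergence of $h$ implies weak convergence of $dh$. By Lemma~\ref{lem:cont}, the map $h\mapsto g+\phi*dh$ is therefore continuous into $L^1$.

Suppose now that $\phi$ is right-continuous and of bounded variation. Then $\phi(t)=\varpi([0,t])$ for a finite matrix-valued measure $\varpi$, and Fubini's theorem gives
\[
\int_{(0,t]}\phi(t-s)\,dh(s)=\int_{[0,t]}\varpi(ds)\,h(t-s).
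\]
The right-hand side defines a Lipschitz map of $D[0,T]$ into itself. In both cases the contraction principle applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
The LDP and the first formula for $H$ follow from Theorem~\ref{thm:main} by contraction. This formula does not depend on $\lambda$, so to identify it we may take $\lambda(z)=z^+$ and $n$ an integer. By the cluster representation of Hawkes and Oakes \cite{HO}, $N^n$ then consists of independent copies of the branching process, started at the points of a Poisson process with intensity $ng$. So $N_T^n$ is a sum of $n$ independent and identically distributed variables with logarithmic moment generating function $\Lambda$. The second formula follows from Cram\'er's theorem on $\R$ and the uniqueness of the rate function \cite[Theorem~2.2.3 and Lemma~4.1.4]{DZ}.

Suppose that $G_\theta(T)<\infty$. Since $G_\theta$ is monotone and positive, $\psi(t)=\log G_\theta(T-t)$ is bounded. Let $h\in\mathcal{AC}_0^+[0,T]$, $f=h'$ and $x=g+\phi*f$. By Fubini's theorem and \eqref{eq:G},
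\[
\int_0^T(e^\psi-1)\,x\,dt=\Lambda(\theta)+\int_0^T(\psi-\theta)f\,dt .
\]
Since $\ell(f;e^\psi x)=\ell(f;x)-\psi f+(e^\psi-1)x$, we obtain
\[
I(h)=\theta h(T)-\Lambda(\theta)+\int_0^T\ell(f;e^\psi x)\,dt .
\]
The last integral is nonnegative. It vanishes exactly when $f=e^\psi(g+\phi*f)$, that is, when $f=f_\theta$.
\end{proof}

\end{document}
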